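\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
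\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Gaussian Optimizers below Order One]{Gaussian Optimizers for Rényi Entropies of Order Less Than One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Rényi orders $r$ for which the minimal output entropy of every bosonic Gaussian channel can be computed on Gaussian states. Gao and Adesso recently proved Gaussian optimality for $r\geq 1$. We show that it continues to hold for $1/2\leq r<1$, and that in this range the minimal output entropy is additive with an arbitrary second channel. For every $0<r<1/2$ it fails: there is a Gaussian channel from one mode to four modes for which a non-Gaussian input does strictly better than all Gaussian inputs. The positive result is obtained by interpolating the second variation of the entropy with contraction estimates for the GNS and anti-GNS inner products.
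\end{abstract}

\maketitle

\section{Introduction}

Bosonic Gaussian channels describe loss, amplification and noise in optical communication \cite{HW01,Hol19}. They are also the noncommutative counterparts of Gaussian integral kernels. Lieb's theorem that such kernels have Gaussian maximizers \cite{Lie90} has therefore been the model for a family of quantum Gaussian optimizer conjectures. Surveys can be found in \cite{Hol15,DTGA18}.

The basic member of this family concerns the least noisy output of a channel $\Phi$. Noise is measured by the Rényi entropy $S_r(\rho)=(1-r)^{-1}\log\tr\rho^r$ of order $r>0$, which is the von Neumann entropy for $r=1$. The question is whether
\begin{equation*}
S_r^{\min}(\Phi)=\inf_{\rho}S_r(\Phi(\rho))\quad\text{and}\quad S_r^{\mathrm G}(\Phi)=\inf_{\rho\text{ Gaussian}}S_r(\Phi(\rho))
\end{equation*}
coincide for Gaussian channels, and whether $S_r^{\min}$ is additive under tensor products.

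For phase-insensitive channels this was conjectured in \cite{GGLMS04} and proved by Giovannetti, Holevo and García-Patrón \cite{GHG15}. The majorization theorems of Mari, Giovannetti and Holevo \cite{MGH14,GHM15} give the result for all orders $r>0$ if the channel is gauge-covariant or gauge-contravariant. Channels without such a symmetry were treated only recently. Following OpenAI's proof of the entropy photon-number inequality \cite{OAI26}, Gao and Adesso established Gaussian optimality and additivity for arbitrary Gaussian channels, first for $r=1$ \cite{GA26a} and then for all $r\in[1,\infty]$ \cite{GA26b}. The latter is the range in which the conjecture is usually formulated. To our knowledge, it has remained open whether the theorem for orders $r<1$ also extends beyond the gauge-symmetric case. These orders are of a different nature, since they are sensitive to the small eigenvalues of the output and call for lower rather than upper bounds on Schatten norms.

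Here we settle the question of Gaussian optimality for all remaining orders, and the answer changes at $r=1/2$. If $1/2\leq r<1$, then
\begin{equation*}
S_r^{\min}(\Lambda\otimes\Phi)=S_r^{\min}(\Lambda)+S_r^{\mathrm G}(\Phi)
\end{equation*}
for every Gaussian channel $\Phi$ and every channel $\Lambda$, without any energy constraint. If $0<r<1/2$, there is a Gaussian channel with $S_r^{\min}(\Phi)<S_r^{\mathrm G}(\Phi)$.

The proof of the first statement builds on the idea that Wirth \cite{Wir26} used to compare spectral gaps of quantum Markov semigroups. A contraction estimate for the GNS norm turns into one for the anti-GNS norm when it is applied to adjoints, and Moreau regularization transports the two estimates to further weighted norms (see \cite{Don67,KA80} for the origins of this principle). We feed a third estimate into this mechanism, namely the second-order condition at a minimizer of the output entropy. The outcome is that this condition is stable under tensor products if $r\geq 1/2$. Local additivity statements of this kind were proved by Gour and Friedland \cite{GF13} for $r=1$ and by Gour and Kemp \cite{GK17} for $r>1$. Interpolation of Hessian estimates at a regularized minimizer is also central to \cite{OAI26}, with different weights. To pass from the local to the global statement, we use an infinitesimal form of the rotation argument of Lieb \cite{Lie90} and Carlen \cite{Car91}.

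The counterexample exploits a resonance. Two Schmidt coefficients of the best Gaussian output, which belong to different photon numbers, are made almost equal. A cubic perturbation of the input merges them into a single coefficient of twice the size, and this pays off exactly when $2^{2r}<2$.

\Cref{sec:prelim} recalls Gaussian channels, the trace functionals involved and the inner products associated with a state. \Cref{sec:interpolation} contains the interpolation theorem (\Cref{thm:interpolation}) and the tensorization result that follows from it (\Cref{cor:tensor}). In \Cref{sec:positive} we prove Gaussian optimality for $1/2\leq r<1$ (\Cref{thm:positive}), and in \Cref{sec:negative} we construct the counterexamples (\Cref{thm:negative}).

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records a few consequences of standard facts. Hilbert spaces are separable. We always assume $0<r<1$ and put
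\begin{equation*}
\kappa=\frac{1-r}{r},\qquad q=2r.
\end{equation*}
Completely positive maps act between trace classes, and we abbreviate $\Psi[\xi]=\Psi(|\xi\rangle\langle\xi|)$.

\subsection{Gaussian states and channels}

A general reference is \cite[Chapter 12]{Hol19}. Let $\cF$ be the Fock space over $\IC^n\cong\IR^{2n}$, with vacuum $\Omega$, annihilation operators $a_j$, number operator $N$, displacement operators $D(z)=\exp(z\cdot a^\ast-\bar z\cdot a)$ and symplectic matrix $J$. We write $\cP_d$ for the finite-dimensional subspace on which $N\leq d$.

A state $\rho$ is \emph{Gaussian} if $\tr\rho D(z)=\exp(i\nu\cdot z-z^T\Gamma z/2)$, and \emph{centered} if $\nu=0$. The covariance matrix satisfies $\Gamma+iJ\geq 0$, with strict inequality exactly if $\rho$ is faithful. Every Gaussian state is a mixture of displaced copies of a centered pure Gaussian state. For two Gaussian states and $\nu=\nu_1-\nu_2$ one has
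\begin{equation}\label{eq:overlap}
\tr\rho_1\rho_2=\det\Bigl(\frac{\Gamma_1+\Gamma_2}2\Bigr)^{-1/2}\exp\Bigl(-\frac12\nu^T(\Gamma_1+\Gamma_2)^{-1}\nu\Bigr).
\end{equation}

Up to a displacement of the output, which does not affect entropies and which we omit, a \emph{Gaussian channel} is given by
\begin{equation*}
\tr\Phi(\rho)D(z)=e^{-z^TYz/2}\tr\rho D(Kz),\qquad Y+i(J-K^TJK)\geq 0,
\end{equation*}
with real matrices $K$ and $Y=Y^T$. Input and output may have different finite numbers of modes. The channel sends the covariance matrix $\Gamma$ to $K^T\Gamma K+Y$, and it turns displacements of the input into displacements of the output. We call $\Phi$ \emph{nondegenerate} if the matrix inequality is strict.

On $\cF\otimes\cF$, the operator
\begin{equation*}
L=\sum_j(a_j\otimes a_j^\ast-a_j^\ast\otimes a_j)
\end{equation*}
generates the rotations of the two copies of phase space into each other. These rotations intertwine $K\oplus K$ and preserve $Y\oplus Y$ and $\Gamma\oplus\Gamma$. Thus $e^{\eps L}$ commutes with $\rho\otimes\rho$ for every centered Gaussian state $\rho$. Moreover, $\Phi\otimes\Phi$ turns conjugation by $e^{\eps L}$ into conjugation by $e^{\eps L_{\mathrm{out}}}$, where $L_{\mathrm{out}}$ is the corresponding operator on the output.

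\begin{lemma}\label{lem:nondeg}
Let $\Phi$ be a nondegenerate Gaussian channel. Then $\sigma_0=\Phi[\Omega]$ is faithful, and the following hold.
\begin{enumerate}[(a)]
\item $\tr(\Phi[D(z)\Omega]\sigma_0^{r-1})=e^{Q(z)}\tr\sigma_0^r$ for a real quadratic form $Q$.
\item For every nonzero $\xi\in\cP_d$ there is $c>0$ with $\Phi[\xi]\geq c\sigma_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Faithfulness follows from $K^TK+Y+iJ>K^T(1+iJ)K\geq0$.

(a) The state $\Phi[D(z)\Omega]$ is a displaced copy of $\sigma_0$. By Williamson's theorem it suffices to treat a one-mode thermal state $\sigma_0=(1-\tau)\tau^N$. For $0<u<1/\tau$ its displaced copies have the generating function
\begin{equation*}
\tr(D(z)\sigma_0D(z)^\ast u^N)=\frac{1-\tau}{1-\tau u}\exp\Bigl(\frac{(1-\tau)(u-1)}{1-\tau u}\abs z^2\Bigr),
\end{equation*}
and we take $u=\tau^{r-1}$.

(b) For $\tau<1$ close to $1$, the matrices $K/\sqrt\tau$ and $Y-(\tau^{-1}-1)K^TK$ still define a Gaussian channel $\Phi_1$. Then $\Phi=\Phi_1\circ\mathcal E$, where $\mathcal E$ is the pure-loss channel with transmissivity $\tau$. The Kraus operators of $\mathcal E$ are positive multiples of $\tau^{N/2}a^k$, with $k$ a multi-index. If $|k\rangle$ is a number state of maximal degree that occurs in $\xi$, then $a^k\xi$ is a nonzero multiple of $\Omega$. Hence $\mathcal E[\xi]\geq c|\Omega\rangle\langle\Omega|=c\,\mathcal E[\Omega]$.
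\end{proof}

\subsection{Trace functionals and Schatten norms}

The functional $\rho\mapsto\tr\rho^r\in[0,\infty]$ is increasing, concave and lower semicontinuous on positive trace-class operators. It decreases under compressions and increases under pinchings. For a completely positive map $\Psi$ we set
\begin{equation*}
\mu(\Psi)=\inf_{\norm\xi=1}\tr\Psi[\xi]^r.
\end{equation*}
For a Gaussian channel $\Phi$, let $\mu_{\mathrm G}(\Phi)$ be the same infimum over centered Gaussian vectors. By concavity and displacement covariance, $S_r^{\min}=(1-r)^{-1}\log\mu$ and $S_r^{\mathrm G}=(1-r)^{-1}\log\mu_{\mathrm G}$.

If $Z>0$ has an orthonormal eigenbasis, then pinching and the inequality between the geometric and arithmetic mean give
\begin{equation}\label{eq:young}
\tr\rho^r\leq r\tr(\rho Z)+(1-r)\tr Z^{-1/\kappa}.
\end{equation}

A vector $F$ in a tensor product of two Hilbert spaces can be viewed as a Hilbert--Schmidt operator. We write $s_1(F)\geq s_2(F)\geq\dots$ for its singular values and $\norm F_q^q=\sum_js_j(F)^q$. If $V$ is a Stinespring operator for $\Psi$, then $\tr\Psi[\xi]^r=\norm{V\xi}_q^q$. For $q\geq1$ the expression $\norm\cdot_q$ is a norm, while for $q\leq1$ one has \cite{McC67}
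\begin{equation}\label{eq:triangle}
\norm{F+G}_q^q\leq\norm F_q^q+\norm G_q^q.
\end{equation}

\begin{lemma}\label{lem:moments}
Consider a set of positive operators on $\IC^k\otimes\cF$ on which $\tr\rho(1+N)^j$ is bounded for each $j$. On this set, $\tr\rho^r$ is finite and continuous with respect to convergence of matrix entries, and $\tr\rho^r(1+N)^2<\infty$.
\end{lemma}
\begin{proof}
If $P$ is the projection onto $\IC^k\otimes\cP_d$, then compression and pinching give
\begin{equation*}
0\leq\tr\rho^r-\tr(P\rho P)^r\leq C_j\tr\bigl((1-P)(1+N)^{-jr}\bigr).
\end{equation*}
For large $j$ the right side tends to $0$ as $d\to\infty$, which proves the first claim. Let $(e_l)$ be an eigenbasis of the support of $\rho$ with eigenvalues $\rho_l$, and put $\nu_l=\norm{(1+N)e_l}^2$. By Hölder's inequality,
\begin{equation*}
\sum_l\rho_l^r\nu_l\leq\Bigl(\sum_l\rho_l\nu_l^j\Bigr)^r\Bigl(\sum_l\nu_l^{-c}\Bigr)^{1-r},\qquad c=\frac{jr-1}{1-r}.
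\end{equation*}
For large $j$, Jensen's inequality bounds the two sums by the finite numbers $\tr\rho(1+N)^{2j}$ and $\tr(1+N)^{-2c}$.
\end{proof}

The lemma applies to $(\Lambda\otimes\Phi)[\psi]$ if $\Lambda$ acts between finite-dimensional spaces, $\Phi$ is Gaussian and $\psi\in\cH_\Lambda\otimes\cP_d$, where $\cH_\Lambda$ is the input space of $\Lambda$. Indeed, the matrix-valued characteristic function of this operator is a polynomial times a Gaussian. Its entries and moments therefore depend continuously on $\psi$, $\Lambda$, $K$ and $Y$.

\begin{lemma}\label{lem:density}
Let $r\geq1/2$, let $\Lambda$ be completely positive and $\Phi$ a Gaussian channel. If $\tr(\Lambda\otimes\Phi)[\psi]^r<\infty$, then there are $\psi_k\in\bigcup_d\cH_\Lambda\otimes\cP_d$ such that $\psi_k\to\psi$ and $\tr(\Lambda\otimes\Phi)[\psi_k]^r\to\tr(\Lambda\otimes\Phi)[\psi]^r$.
\end{lemma}
\begin{proof}
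Let $V$ be a Stinespring operator for $\Lambda\otimes\Phi$. The vectors for which $\norm\xi+\norm{V\xi}_q$ is finite form a Banach space, and by covariance $1\otimes D(z)$ acts isometrically on it. This action is strongly continuous, because Hilbert--Schmidt convergence together with convergence of the $q$-norms implies convergence in $q$-norm \cite[Theorem 2.19]{Sim05}. Hence
\begin{equation*}
b\mapsto\psi_b=\int b(z)(1\otimes D(z))\psi\,dz
\end{equation*}
is a bounded map from $L^1(\IC^n)$ into this Banach space, and $\psi$ lies in the closure of its range. The functions $b(z)=\overline{\langle k|D(z)|l\rangle}$ span the space of all polynomials in $z,\bar z$ times $e^{-\abs z^2/2}$, which is dense in $L^1$. For these functions, $\int b(z)D(z)\,dz=\pi^n|k\rangle\langle l|$.
\end{proof}

\subsection{Inner products associated with a state}

Let $\varrho$ be a faithful density operator on $\cK$, with a fixed eigenbasis $(e_k)$ and eigenvalues $\lambda_k$. For $x\in\mathbb B(\cK)$ and a positive function $w=w(s,t)$ we write
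\begin{equation*}
x_{kl}=\ip{e_k}{xe_l},\qquad\norm x_w^2=\sum_{k,l}w(\lambda_l,\lambda_k)\abs{x_{kl}}^2.
\end{equation*}
The choices $w=s$ and $w=t$ give the GNS norm $\norm x_s^2=\tr(\varrho x^\ast x)$ and the anti-GNS norm $\norm x_t^2=\tr(\varrho xx^\ast)$. The second variation of the Rényi entropy leads to the symmetric, homogeneous weight
\begin{equation*}
m(s,t)=\frac{s^{1+\kappa}-t^{1+\kappa}}{s^\kappa-t^\kappa},\qquad m(s,s)=\frac{1+\kappa}\kappa s.
\end{equation*}
It is comparable to $s+t$. Therefore the \emph{finite matrices}, that is, the operators with finitely many nonzero entries, are dense in $\mathbb B(\cK)$ with respect to $\norm\cdot_m$. On tensor products we always use product eigenbases.

\begin{remark}
The function $m(1,\cdot)$ is operator monotone if and only if $\kappa\leq1$ \cite{HK99}. Up to normalization, $\norm\cdot_m$ thus belongs to the family of norms studied in \cite{Wir26} precisely when $r\geq1/2$.
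\end{remark}

\section{Interpolation and tensor products}\label{sec:interpolation}

The goal of this section is to show that a certain contraction estimate, which will later express local minimality of the output entropy, passes to tensor products (\Cref{cor:tensor}). We first interpolate it with GNS and anti-GNS contractivity (\Cref{thm:interpolation}), and then apply the result to one tensor factor at a time.

Let $\varrho$ be as above and $\cL$ a finite-dimensional Hilbert space. Let $T\colon\mathbb B(\cK)\to\cL$ be linear and $E$ a positive operator on $\cL$ with $\norm E<1$. We call $(T,E)$ \emph{stable} if $\norm{Tx}\leq\norm x_s$ for all $x$, and
\begin{equation}\label{eq:stable}
2\Re\ip\eta{Tx}\leq\ip\eta{(1-E)\eta}+\frac12\norm x_m^2,\qquad\eta\in\cL,\ x=x^\ast.
\end{equation}
Choose an orthonormal eigenbasis $(\eta_i)$ of $E$ with eigenvalues $E_i$, and define linear maps $T_\pm$ by
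\begin{equation*}
(T_+x)_i=\ip{\eta_i}{Tx},\qquad(T_-x)_i=\overline{\ip{\eta_i}{T(x^\ast)}}.
\end{equation*}
GNS contractivity, applied to $x$ and to $x^\ast$, gives
\begin{equation}\label{eq:endpoints}
\sum_i\abs{(T_+x)_i}^2\leq\norm x_s^2,\qquad\sum_i\abs{(T_-x)_i}^2\leq\norm x_t^2.
\end{equation}
After optimizing over $\eta$, condition \eqref{eq:stable} reads $2\ip{Tx}{(1-E)^{-1}Tx}\leq\norm x_m^2$ for self-adjoint $x$. Splitting $x$ into real and imaginary parts and using the parallelogram law, we see that it is equivalent to
\begin{equation}\label{eq:third}
\sum_i\frac{\abs{(T_+x)_i}^2+\abs{(T_-x)_i}^2}{1-E_i}\leq\norm x_m^2,\qquad x\in\mathbb B(\cK).
\end{equation}

\begin{theorem}\label{thm:interpolation}
Let $(T,E)$ be stable and $x$ a finite matrix.
\begin{enumerate}[(a)]
\item Let $\Theta$ be a real positive semidefinite $2\times2$ matrix with diagonal entries $\Theta_+,\Theta_-$. Put $\mathbf 1=(1,1)^T$ and $m_\Theta=\mathbf 1^T(\diag(1/s,1/t)+\Theta/m)^{-1}\mathbf 1$. Then
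\begin{equation*}
\sum_{i,\pm}\frac{\abs{(T_\pm x)_i}^2}{1+\Theta_\pm(1-E_i)}\leq\norm x_{m_\Theta}^2.
\end{equation*}
\item For $\tau\geq0$,
\begin{equation*}
\sum_i\frac{\abs{(T_+x)_i}^2}{1+\tau(1-E_i)}\leq\norm x^2_{(1/s+\tau/m)^{-1}},
\end{equation*}
and the same holds with $T_-$ and $t$ in place of $T_+$ and $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Theta$ as the Gram matrix of two vectors $\theta_\pm\in\IR^2$. Completing the square shows that for $z\in\IC$,
\begin{equation*}
m_\Theta\abs z^2=\min_{y\in\IC^2}\bigl(s\abs{z-\theta_+\cdot y}^2+t\abs{z-\theta_-\cdot y}^2+m\abs y^2\bigr).
\end{equation*}
Choosing a minimizer for each entry of $x$, we obtain a pair $y=(y_1,y_2)$ of finite matrices. By \eqref{eq:endpoints} and \eqref{eq:third},
\begin{align*}
\norm x_{m_\Theta}^2&=\norm{x-\theta_+\cdot y}_s^2+\norm{x-\theta_-\cdot y}_t^2+\norm{y_1}_m^2+\norm{y_2}_m^2\\
&\geq\sum_{i,\pm}\Bigl(\abs{(T_\pm x)_i-\theta_\pm\cdot(T_\pm y)_i}^2+\frac{\abs{(T_\pm y)_i}^2}{1-E_i}\Bigr).
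\end{align*}
Minimizing each summand over $(T_\pm y)_i\in\IC^2$ proves (a). For (b), the same argument applies to the identity
\begin{equation*}
(1/s+\tau/m)^{-1}\abs z^2=\min_{y\in\IC}\bigl(s\abs{z-\sqrt\tau y}^2+m\abs y^2\bigr).\qedhere
\end{equation*}
\end{proof}

The restriction on the order enters through the following scalar estimate.

\begin{lemma}\label{lem:scalar}
Let $r\geq1/2$ and $s,t,s',t'>0$, and put $m'=m(s',t')$. Then
\begin{equation*}
\Theta=\begin{pmatrix}m'/s'-1&1\\1&m'/t'-1\end{pmatrix}
\end{equation*}
is positive semidefinite, and $m'\,m_\Theta(s,t)\leq m(ss',tt')$.
\end{lemma}
\begin{proof}
By homogeneity and continuity we may assume $s=1/t=e^{ru}$ and $s'=1/t'=e^{rv}$ with $u,v,u+v\neq0$. Put
\begin{equation*}
w=\frac{\sinh ru}{\sinh(1-r)u}=\sinh u\,\coth(1-r)u-\cosh u,
\end{equation*}
and define $w'$ in the same way with $v$. Since $r\geq1-r$, the quantity $w$ is at least $1$, even in $u$ and nondecreasing in $\abs u$. With $m=m(s,t)$, one computes
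\begin{equation*}
m=\frac{\sinh u}{\sinh(1-r)u},\qquad\frac ms-1=we^{-u},\qquad\frac mt-1=we^u.
\end{equation*}
In particular, $\Theta$ has positive diagonal and determinant $w'^2-1\geq0$.

Let $p_\pm=we^{\mp u}+w'e^{\mp v}$. Then $\diag(m/s,m/t)+\Theta=\diag(p_+,p_-)+\mathbf 1\mathbf 1^T$, and hence
\begin{equation*}
\frac m{m_\Theta}=1+\frac{p_+p_-}{p_++p_-}=1+\frac{w^2+w'^2+2ww'\cosh(u-v)}{2(w\cosh u+w'\cosh v)}.
\end{equation*}
On the other hand, the addition formula for $\sinh$ gives
\begin{equation*}
\frac{mm'}{m(ss',tt')}=1+\frac{w\sinh v+w'\sinh u}{\sinh(u+v)}.
\end{equation*}
Subtracting, we find
\begin{equation*}
\frac m{m_\Theta}-\frac{mm'}{m(ss',tt')}=\frac{w^2-w'^2}{2(w\cosh u+w'\cosh v)}\cdot\frac{\sinh(u-v)}{\sinh(u+v)}.
\end{equation*}
Both factors are nonnegative if $\abs u\geq\abs v$ and nonpositive otherwise.
\end{proof}

\begin{corollary}\label{cor:tensor}
Let $r\geq1/2$. If $(T,E)$ is stable with respect to $\varrho$ and $(T',E')$ is stable with respect to $\varrho'$, then $(T\otimes T',E\otimes E')$ is stable with respect to $\varrho\otimes\varrho'$.
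\end{corollary}
\begin{proof}
As a tensor product of Hilbert space contractions, $T\otimes T'$ is well defined and contractive for the GNS norm. Moreover, $(T\otimes T')_\pm=T_\pm\otimes T'_\pm$. By density it suffices to verify \eqref{eq:third} for a finite matrix $x=\sum_{k,l}x^{kl}\otimes|e'_k\rangle\langle e'_l|$. For given $k,l$, let $m'$ and $\Theta$ be as in \Cref{lem:scalar} with $s'=\lambda'_l$ and $t'=\lambda'_k$.

Fix $i$ and put $\tau=E_i/(1-E_i)$. Then
\begin{align*}
1-E_iE'_j&=(1-E_i)\bigl(1+\tau(1-E'_j)\bigr),\\
(1-E_i)\Bigl(\frac1{s'}+\frac\tau{m'}\Bigr)&=\frac{1+\Theta_+(1-E_i)}{m'},
\end{align*}
and the second identity also holds with $t'$ and $\Theta_-$. We apply \Cref{thm:interpolation}(b) to $T'$ for each $i$ and each sign, and afterwards \Cref{thm:interpolation}(a) to $T$ for each $k,l$. This yields
\begin{equation*}
\sum_{i,j,\pm}\frac{\abs{((T_\pm\otimes T'_\pm)x)_{ij}}^2}{1-E_iE'_j}\leq\sum_{k,l}m'\sum_{i,\pm}\frac{\abs{(T_\pm x^{kl})_i}^2}{1+\Theta_\pm(1-E_i)}\leq\sum_{k,l}m'\norm{x^{kl}}_{m_\Theta}^2.
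\end{equation*}
By \Cref{lem:scalar}, the last sum is at most $\norm x_m^2$.
\end{proof}

\section{Gaussian optimality from order one half}\label{sec:positive}

We now prove Gaussian optimality and additivity (\Cref{thm:positive}). We show that the second variation of the output entropy, at the product of a minimizer and a Gaussian minimizer, is strictly positive in certain directions. Rotation invariance provides such a direction in which it vanishes, and this determines the minimizer. In the whole section, $1/2\leq r<1$.

\subsection{The second variation}

A \emph{normalized triple} $(\Psi,M,\psi)$ consists of a completely positive map $\Psi$, a bounded positive injective operator $M$ on its input space, and a vector $\psi$. We write $\norm\xi_M^2=\ip\xi{M\xi}$ and require that $\norm\psi_M=1$ and that $\sigma=\Psi[\psi]$ is injective with $\tr\sigma^r=1$. All weighted norms of operators refer to $\varrho=\sigma^r$.

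If $V$ is a Stinespring operator for $\Psi$, then $W=(\sigma^{(r-1)/2}\otimes1)V$ is a closed operator with $\norm{W\xi}^2=\tr(\Psi[\xi]\sigma^{r-1})$, and $W\psi$ is a purification of $\varrho$. Writing $x$ for $x\otimes1$, we define on $\dom W$
\begin{align*}
\fb(\xi,\eta)&=\ip{W\xi}{W\eta}-\ip\xi{M\eta},\\
\fs(\eta)&=\sup_{x=x^\ast}\Bigl(2\Re\ip{W\eta}{xW\psi}-\frac12\norm x_m^2\Bigr),\\
\fh(\eta)&=\fb(\eta,\eta)-\fs(\eta).
\end{align*}
The supremum is the same over bounded operators and over finite matrices. Note that $\fs\geq0$ and $\fb(\psi,\psi)=0$. By \eqref{eq:young} with $Z=\sigma^{r-1}$,
\begin{equation}\label{eq:first}
\tr\Psi[\xi]^r\leq1+r\,\fb(\xi,\xi),\qquad\xi\in\dom W,\ \norm\xi_M=1.
\end{equation}

\begin{lemma}\label{lem:second}
Let $\xi(\eps)$ be a curve in $\dom W$ that is $C^2$ for the graph norm, with $\xi(0)=\psi$ and $\norm{\xi(\eps)}_M=1$. If $\fb(\dot\xi(0),\psi)=\fb(\ddot\xi(0),\psi)=0$, then
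\begin{equation*}
\limsup_{\eps\to0}\frac{\tr\Psi[\xi(\eps)]^r-1}{r\eps^2}\leq\fh(\dot\xi(0)).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\eta=\dot\xi(0)$, let $x$ be a self-adjoint finite matrix, and put
\begin{equation*}
Z_\eps=\sigma^{(r-1)/2}(1-\eps x)\sigma^{(r-1)/2}.
\end{equation*}
This operator differs only in a finite block from $Z_0$, which has the eigenvalues $z_k=\lambda_k^{-\kappa}$. For $h(z)=z^{-1/\kappa}$ we have
\begin{equation*}
z_kh'(z_k)=-\frac{\lambda_k}\kappa,\qquad z_kz_l\frac{h'(z_k)-h'(z_l)}{z_k-z_l}=\frac{m(\lambda_k,\lambda_l)}\kappa.
\end{equation*}
Second-order perturbation theory for matrices therefore gives
\begin{equation*}
\tr Z_\eps^{-1/\kappa}=1+\frac\eps\kappa\tr(\varrho x)+\frac{\eps^2}{2\kappa}\norm x_m^2+o(\eps^2).
\end{equation*}
By the assumptions on the curve,
\begin{align*}
\tr(\Psi[\xi(\eps)]Z_\eps)&=1+\fb(\xi(\eps),\xi(\eps))-\eps\ip{W\xi(\eps)}{xW\xi(\eps)}\\
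&=1-\eps\tr(\varrho x)+\eps^2\bigl(\fb(\eta,\eta)-2\Re\ip{W\eta}{xW\psi}\bigr)+o(\eps^2).
\end{align*}
Insert both expansions into \eqref{eq:young}, use $(1-r)/\kappa=r$, and optimize over $x$.
\end{proof}

The tensor product of two normalized triples is again one. We mark the objects belonging to the second triple with one prime, and those belonging to the product with two.

\begin{proposition}\label{prop:local}
Let $\cH_1\subset\dom W$ and $\cH_0'\subset\dom W'$ be finite-dimensional subspaces. Suppose that
\begin{enumerate}[(i)]
\item $\psi\in\cH_1$, $\fb(\cH_1,\psi)=0$, and $\fh\geq0$ on $\cH_0=\{\eta\in\cH_1\mid\ip\eta{M\psi}=0\}$,
\item there is $c>0$ such that $\fh'(\eta)\geq c\norm\eta_{M'}^2$ for all $\eta\in\cH_0'$.
\end{enumerate}
Then $\fh''(\eta)>0$ for all nonzero $\eta\in\cH_1\otimes\cH_0'$.
\end{proposition}
\begin{proof}
Choose $\theta<1<\theta'<1+c$ with $\theta\theta'>1$. By (i), $\norm{W\eta}\geq\norm\eta_M$ on $\cH_0$. Hence $\ip{W\eta}{EW\eta}=\theta\norm\eta_M^2$ defines a positive operator $E$ on $\cL=W\cH_0$ with $\norm E<1$. Let $Tx$ be the orthogonal projection of $xW\psi$ onto $\cL$. Then $\norm{Tx}\leq\norm{xW\psi}=\norm x_s$, and $\fh\geq0$ implies \eqref{eq:stable}. Thus $(T,E)$ is stable. In the same way, (ii) gives a stable pair $(T',E')$, defined with $\theta'$ in place of $\theta$.

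Write $\eta=\eta_0+\psi\otimes\eta'$ with $\eta_0\in\cH_0\otimes\cH_0'$ and $\eta'\in\cH_0'$. By (i), $W\psi$ is orthogonal to $\cL$. The two summands of $\eta$ are therefore orthogonal for $\norm\cdot_{M''}$ and have orthogonal images under $W''$.

Likewise, write a self-adjoint finite matrix as $x=x_0+1\otimes x'$, where $x'$ is the partial expectation of $x$ with respect to $\varrho$. The partial expectation of $x_0$ vanishes and $m$ is homogeneous, so $\norm x_m^2=\norm{x_0}_m^2+\norm{x'}_m^2$. Moreover,
\begin{equation*}
\ip{W''\eta}{xW''\psi''}=\ip{W''\eta_0}{(T\otimes T')x_0}+\ip{W'\eta'}{T'x'}.
\end{equation*}
We estimate the first term by \Cref{cor:tensor} and the second by the stability of $(T',E')$. This gives
\begin{equation*}
\fs''(\eta)\leq\norm{W''\eta}^2-\theta\theta'\norm{\eta_0}_{M''}^2-\theta'\norm{\eta'}_{M'}^2.
\end{equation*}
Hence $\fh''(\eta)\geq(\theta\theta'-1)\norm\eta_{M''}^2$.
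\end{proof}

\subsection{A regularized problem}

In this subsection, $\Phi$ is a nondegenerate Gaussian channel and $M$ is a positive multiple of a faithful centered Gaussian state. We assume that the vacuum minimizes
\begin{equation}\label{eq:R}
R(\xi)=\frac{\tr\Phi[\xi]^r}{\ip\xi{M\xi}^r}
\end{equation}
among centered Gaussian vectors. Let $(\Psi',M',\Omega)$ be the normalized triple in which $\Psi'$ and $M'$ are multiples of $\Phi$ and $M$, and let $\cH_0'$ be the one-photon subspace.

\begin{lemma}\label{lem:gaussian}
We have $\cP_d\subset\dom W'$ for all $d$ and $\fb'(\cP_2,\Omega)=0$. Moreover, condition (ii) of \Cref{prop:local} holds.
\end{lemma}
\begin{proof}
Let $e(z)=\exp(z\cdot a^\ast)\Omega$. By \Cref{lem:nondeg}(a), $\norm{W'e(z)}$ is even in $z$ and at most $e^{C\abs z^2}$. The map $z\mapsto W'e(z)$ is thus locally bounded, and its inner products with vectors from a dense subspace are holomorphic. Hence $e$ is entire for the graph norm. Its Taylor coefficients span $\bigcup_d\cP_d$, which proves the first claim. Since $\fb'(e(z),e(z))$ is even in $z$, we obtain $\fb'(\cH_0',\Omega)=0$.

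For fixed $z$ and small $\zeta\in\IC$, consider the centered Gaussian vectors
\begin{equation*}
\xi_\zeta=\exp\Bigl(\frac\zeta2(z\cdot a^\ast)^2\Bigr)\Omega=\frac1{\sqrt{2\pi}}\int_\IR e(\sqrt\zeta\,yz)\,e^{-y^2/2}\,dy.
\end{equation*}
The integral converges in the graph norm and is holomorphic in $\zeta$. By \eqref{eq:first} and the minimality of $\Omega$, we have $\fb'(\xi_\zeta,\xi_\zeta)\geq0$, with equality at $\zeta=0$. It follows that $\fb'((z\cdot a^\ast)^2\Omega,\Omega)=0$. These vectors span the two-photon subspace, so $\fb'(\cP_2,\Omega)=0$.

Finally, \Cref{lem:second} applies to $\xi(\eps)=e(\eps z)/\norm{e(\eps z)}_{M'}$, for which $\dot\xi(0)=(z\cdot a^\ast)\Omega$ and $\ddot\xi(0)\in\cP_2$. By displacement covariance and \eqref{eq:overlap},
\begin{equation*}
\tr\Psi'[\xi(\eps)]^r=\ip{D(\eps z)\Omega}{M'D(\eps z)\Omega}^{-r}=e^{r\eps^2Q_0(z)}
\end{equation*}
with a positive definite quadratic form $Q_0$. Therefore $\fh'((z\cdot a^\ast)\Omega)\geq Q_0(z)$.
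\end{proof}

\begin{proposition}\label{prop:regularized}
Let $\Lambda$ be a map between finite-dimensional spaces such that $\Lambda-\delta\tr(\cdot)1$ is completely positive for some $\delta>0$. Then for all $\psi\in\cH_\Lambda\otimes\cF$,
\begin{equation*}
\tr(\Lambda\otimes\Phi)[\psi]^r\geq\mu(\Lambda)R(\Omega)\ip\psi{(1\otimes M)\psi}^r.
\end{equation*}
\end{proposition}
\begin{proof}
By \Cref{lem:density} it suffices to consider vectors in $\cH_1=\cH_\Lambda\otimes\cP_d$. By \Cref{lem:moments}, the left side attains its minimum on the unit sphere of $(\cH_1,\norm\cdot_{1\otimes M})$. Let $\psi$ be a minimizer. We will show that $\psi\in\cH_\Lambda\otimes\Omega$, in which case the claim is clear.

The partial trace of $|\psi\rangle\langle\psi|$ over $\cH_\Lambda$ dominates $|\xi\rangle\langle\xi|$ for some nonzero $\xi\in\cP_d$. The assumption on $\Lambda$ and \Cref{lem:nondeg}(b) thus give $(\Lambda\otimes\Phi)[\psi]\geq c\,1\otimes\sigma_0$ for some $c>0$. Hence $(\Psi,1\otimes M,\psi)$ is a normalized triple for a suitable multiple $\Psi$ of $\Lambda\otimes\Phi$. By operator monotonicity, $\sigma^{r-1}\leq C\,1\otimes\sigma_0^{r-1}$ as quadratic forms, so \Cref{lem:gaussian} implies $\cH_1\subset\dom W$.

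By \eqref{eq:first}, the form $\fb$ is nonnegative on $\cH_1$. As $\fb(\psi,\psi)=0$, we get $\fb(\cH_1,\psi)=0$. \Cref{lem:second}, applied to great circles through $\psi$, shows that $\fh\geq0$ on $\cH_0$. Both conditions of \Cref{prop:local} are therefore satisfied.

Let $L$ act on the two Fock space factors of the product triple, and put
\begin{equation*}
\eta=L\psi''=\sum_ja_j\psi\otimes a_j^\ast\Omega\in\cH_1\otimes\cH_0',\qquad\eta_2=L^2\psi''\in\cH_1\otimes\cP_2.
\end{equation*}
We claim that $\fh''(\eta)=0$. Then \Cref{prop:local} gives $\eta=0$, so that $a_j\psi=0$ for all $j$, as desired.

To prove the claim, we differentiate the matrix entries of the identity
\begin{equation}\label{eq:rotation}
\Psi''[e^{\eps L}\psi'']=e^{\eps L_{\mathrm{out}}}\sigma''e^{-\eps L_{\mathrm{out}}}.
\end{equation}
Let $(e_k)$ be the eigenbasis of $\sigma''$, with eigenvalues $\sigma_k>0$, and put $z_k=\sigma_k^{r-1}$. Since $\sigma''$ has moments of all orders, $e_k\in\dom L_{\mathrm{out}}^2$. Let $\ell_{kl}=\ip{e_k}{L_{\mathrm{out}}e_l}=-\overline{\ell_{lk}}$.

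The first derivative of \eqref{eq:rotation} shows that for self-adjoint finite matrices $x$,
\begin{equation*}
2\Re\ip{W''\eta}{xW''\psi''}=\sum_{k,l}\overline{x_{kl}}\sqrt{z_kz_l}\,\ell_{kl}(\sigma_l-\sigma_k).
\end{equation*}
We have $(z_k-z_l)\,m(\sigma_k^r,\sigma_l^r)=z_kz_l(\sigma_l-\sigma_k)$, so optimizing over $x$ gives
\begin{equation}\label{eq:s}
\fs''(\eta)=\frac12\sum_{k,l}\abs{\ell_{kl}}^2(\sigma_l-\sigma_k)(z_k-z_l).
\end{equation}

Next we take the second derivative of the $k$-th diagonal entry of \eqref{eq:rotation}, multiply by $z_k/2$ and sum over $k$. The result is
\begin{equation}\label{eq:b}
\norm{W''\eta}^2+\Re\ip{W''\eta_2}{W''\psi''}=\sum_kz_k\sum_l\abs{\ell_{kl}}^2(\sigma_l-\sigma_k).
\end{equation}
From $\fb(\cH_1,\psi)=0$ and $\fb'(\cP_2,\Omega)=0$ we get $\fb''(\eta_2,\psi'')=0$. Since the rotations commute with $M''$, we also have $\ip{\eta_2}{M''\psi''}=-\norm\eta_{M''}^2$. The left side of \eqref{eq:b} is thus $\fb''(\eta,\eta)$. On the right side,
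\begin{equation*}
\sum_{k,l}z_k\sigma_k\abs{\ell_{kl}}^2=\sum_k\sigma_k^r\norm{L_{\mathrm{out}}e_k}^2<\infty
\end{equation*}
by \Cref{lem:moments}. The double sum in \eqref{eq:b} therefore converges absolutely, and symmetrizing in $k$ and $l$ turns it into \eqref{eq:s}. Hence $\fh''(\eta)=0$.
\end{proof}

\subsection{Removing the regularization}

\begin{theorem}\label{thm:positive}
Let $1/2\leq r<1$. For every Gaussian channel $\Phi$ and every channel $\Lambda$,
\begin{equation*}
S_r^{\min}(\Lambda\otimes\Phi)=S_r^{\min}(\Lambda)+S_r^{\mathrm G}(\Phi).
\end{equation*}
In particular, $S_r^{\min}(\Phi)=S_r^{\mathrm G}(\Phi)$.
\end{theorem}
\begin{proof}
Product inputs give one inequality. For the other we have to show that
\begin{equation}\label{eq:goal}
\tr(\Lambda\otimes\Phi)[\psi]^r\geq\mu(\Lambda)\mu_{\mathrm G}(\Phi)
\end{equation}
for all unit vectors $\psi$. By \Cref{lem:density} we may assume $\psi\in\cH_\Lambda\otimes\cP_d$. Such a vector has finite Schmidt rank, and restricting the input space does not decrease $\mu(\Lambda)$. We may therefore assume that $\cH_\Lambda$ is finite-dimensional.

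Let $P_k\nearrow1$ be finite-rank projections on the output of $\Lambda$. The continuous functions $\xi\mapsto\tr(P_k\Lambda[\xi]P_k)^r$ increase to $\tr\Lambda[\xi]^r$ on the compact unit sphere, so their minima converge to $\mu(\Lambda)$. Compression decreases the left side of \eqref{eq:goal}. It thus suffices to prove \eqref{eq:goal} for completely positive maps $\Lambda$ between finite-dimensional spaces.

For $\delta>0$ let $\Lambda_\delta=\Lambda+\delta\tr(\cdot)1$, and let $\Phi_\delta$ be the nondegenerate channel with matrices $K$ and $Y+\delta$. Then $\mu(\Lambda_\delta)\geq\mu(\Lambda)$. Since $\Phi_\delta(\rho)$ is a mixture of displaced copies of $\Phi(\rho)$, we also have $\mu_{\mathrm G}(\Phi_\delta)\geq\mu_{\mathrm G}(\Phi)$.

Consider the quotient \eqref{eq:R} for $\Phi_\delta$ and $M=e^{-\delta N}$. On centered Gaussian vectors it is a continuous function of the covariance matrix and bounded below by $\mu_{\mathrm G}(\Phi)$. By \eqref{eq:overlap} it tends to infinity with the norm of the covariance matrix. Hence it has a minimizer $U\Omega$, where $U$ is the unitary associated with a symplectic matrix. \Cref{prop:regularized}, applied to $\Phi_\delta(U\cdot U^\ast)$, $U^\ast MU$ and $(1\otimes U^\ast)\psi$, gives
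\begin{equation*}
\tr(\Lambda_\delta\otimes\Phi_\delta)[\psi]^r\geq\mu(\Lambda)\mu_{\mathrm G}(\Phi)\ip\psi{(1\otimes e^{-\delta N})\psi}^r.
\end{equation*}
By \Cref{lem:moments}, we obtain \eqref{eq:goal} as $\delta\to0$.
\end{proof}

\section{Failure of Gaussian optimality below order one half}\label{sec:negative}

In this section we show that the range of orders in \Cref{thm:positive} cannot be enlarged (\Cref{thm:negative}). We define a family of channels, locate their best Gaussian inputs, and then improve on these inputs. From now on $0<r<1/2$, so that $0<q<1$. Fix
\begin{equation*}
1<\ell<\min\Bigl\{\frac54,\frac2{1+q}\Bigr\},
\end{equation*}
and for small $t>0$ put
\begin{equation*}
\tau_1=\tau_2=t,\qquad\tau_3=t^\ell,\qquad\tau_4=t^{2\ell}.
\end{equation*}
All asymptotic statements refer to $t\to0$. Since $2/(1+q)\leq(1+q)/(2q)$, the choice of $\ell$ ensures that
\begin{equation}\label{eq:scales}
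t^{5q/2}+t^{1+q}+t^2\tau_3^{q-1}=o(\tau_4^q).
\end{equation}

\subsection{The channels}

We use the Bargmann representation, with variables $\alpha\in\IC^4$ for the output and $\beta\in\IC^4$ for the environment. The monomials $\alpha^n/\sqrt{n!}$ are orthonormal, and the creation operators act by multiplication with the variables. The dot denotes the bilinear pairing. Let
\begin{gather*}
\Delta=\diag(\sqrt{\tau_1},\dots,\sqrt{\tau_4}),\qquad p=(1,0,1,1)^T,\qquad p'=(0,1,1,1)^T,\\
u=p\cdot\Delta\alpha,\qquad v=p'\cdot\Delta\beta,\qquad F_\omega=\exp\Bigl(\sum_j\tau_j\alpha_j\beta_j+\frac\omega2(u+v)^2\Bigr).
\end{gather*}

The vector $F_0$ is a product of two-mode squeezed vacua. It is the vacuum for the eight annihilation operators
\begin{equation*}
A_j=\frac{\partial_{\alpha_j}-\tau_j\beta_j}{(1-\tau_j^2)^{1/2}},\qquad A_j'=\frac{\partial_{\beta_j}-\tau_j\alpha_j}{(1-\tau_j^2)^{1/2}}.
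\end{equation*}
Let $A$ be the positive multiple of $\sum_j(\tau_j/(1-\tau_j^2))^{1/2}(p_jA_j+p_j'A_j')$ with $[A,A^\ast]=1$. Define an isometry on the one-mode Fock space by
\begin{equation*}
V_t|n\rangle=\frac{(A^\ast)^nF_0}{\sqrt{n!}\,\norm{F_0}_2},
\end{equation*}
and let $\Phi_t$ be the channel obtained by tracing out $\beta$. It adjoins seven vacuum modes, applies a Gaussian unitary and discards four modes, so it is Gaussian. As $t\to0$, we have $A^\ast\to(\alpha_1+\beta_2)/\sqrt2$. The matrices $K_t,Y_t$ of $\Phi_t$ thus converge to those of the pure-loss channel with transmissivity $1/2$, with three vacuum modes added to the output.

Multiplication by $u+v$ is a nonzero multiple of $A^\ast$ plus a linear combination of the $A_j$ and $A_j'$. This has two consequences. First, multiplication by $u+v$ preserves the Schwartz vectors in the range of $V_t$. Second, this range is the closed span of the vectors $(u+v)^nF_0$, so that each of its elements is $F_0$ times a function of $u+v$. In particular, the image of a centered Gaussian vector is a multiple of $F_\omega$ for some $\omega\in\IC$.

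The first two modes serve to pin down the best Gaussian input.

\begin{lemma}\label{lem:omega}
For small $t$, the infimum $\mu_{\mathrm G}(\Phi_t)$ is attained. If $F_\omega$ corresponds to a minimizer, then $\omega=o(1)$.
\end{lemma}
\begin{proof}
The vacuum input gives
\begin{equation}\label{eq:vacuum}
\mu_{\mathrm G}(\Phi_t)\leq\prod_j\frac{(1-\tau_j^2)^r}{1-\tau_j^q}=1+(2+o(1))t^q.
\end{equation}
Let $\rho$ be the output for a pure Gaussian input with $2\times2$ covariance matrix $\Gamma$, so that $\det\Gamma=1$. By the Cauchy--Binet formula, $\det(K_t^T\Gamma K_t+Y_t)$ is an affine function of the entries of $\Gamma$ and of $\det\Gamma$, with coefficients that are polynomials in $K_t$ and $Y_t$. In the limit $t\to0$ this function is $\det((\Gamma+1)/2)=(2+\tr\Gamma)/4$. From $S_r\geq S_2$ and \eqref{eq:overlap} we obtain, uniformly in $\Gamma$,
\begin{equation*}
\tr\rho^r\geq(1-o(1))\Bigl(\frac{2+\tr\Gamma}4\Bigr)^{(1-r)/2}.
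\end{equation*}
Hence minimizers exist, and by \eqref{eq:vacuum} their covariance matrices tend to $1$.

Up to a phase, $F_\omega/\norm{F_\omega}_2$ therefore tends to the constant function $1$. Since $F_\omega$ has constant term $1$, this means $\norm{F_\omega}_2\to1$. We have $\norm{F_\omega}_2^2=\det(1-Z^\ast Z)^{-1/2}$, where $Z$ is the Hessian of $\log F_\omega$. It follows that $t\omega\to0$ and $\norm{F_\omega}_2=1+O(t^2(1+\abs\omega^2))$.

The compression of $F_\omega$ to the spans of $1,\alpha_1,\alpha_2$ and $1,\beta_1,\beta_2$ is the matrix
\begin{equation*}
1\oplus t\begin{pmatrix}1&\omega\\0&1\end{pmatrix}.
\end{equation*}
Its singular values are $1$, $t\nu$ and $t/\nu$, where $\nu\geq1$ and $\nu-1/\nu=\abs\omega$. Thus
\begin{equation*}
\mu_{\mathrm G}(\Phi_t)\geq\bigl(1+t^q(\nu^q+\nu^{-q})\bigr)\bigl(1-O(t^2\nu^2)\bigr).
\end{equation*}
As $t\nu\to0$, comparison with \eqref{eq:vacuum} gives $(1-o(1))(\nu^q+\nu^{-q})\leq2+o(1)$. Hence $\nu\to1$.
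\end{proof}

We fix such an $\omega=\omega(t)$. The part of $\log F_\omega$ that couples output and environment is
\begin{equation*}
B=\alpha\cdot\Delta G\Delta\beta,\qquad G=1+\omega pp'^T=1+o(1).
\end{equation*}

\begin{lemma}\label{lem:svd}
There are orthogonal linear forms $x_1,\dots,x_4$ in $\alpha$ and $y_1,\dots,y_4$ in $\beta$ such that
\begin{equation*}
B=\sum_jx_jy_j,\qquad b_j:=\norm{x_j}^2=\norm{y_j}^2=(1+o(1))\tau_j.
\end{equation*}
Moreover, $u=\pi\cdot x$ and $v=\chi\cdot y$ with bounded vectors $\pi,\chi\in\IC^4$, and the numbers $\pi_3,\pi_4,\chi_3,\chi_4$ and $\zeta=\sum_{j\leq3}\pi_j\chi_j$ all tend to $1$.
\end{lemma}
\begin{proof}
Take a singular value decomposition $\Delta G\Delta=U_1bU_2^T$, where $U_1,U_2$ are unitary and $b=\diag(b_1,\dots,b_4)$ is decreasing. Taking norms of exterior powers shows that $b_1\cdots b_k=(1+o(1))\tau_1\cdots\tau_k$ for all $k$, so $b_j=(1+o(1))\tau_j$. Put $x=b^{1/2}U_1^T\alpha$ and $y=b^{1/2}U_2^T\beta$.

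The matrices $P=\Delta^{-1}U_1b^{1/2}$ and $Q=\Delta^{-1}U_2b^{1/2}$ satisfy
\begin{equation*}
PQ^T=G,\qquad G^{-1}P=\Delta^2\overline Qb^{-1},\qquad(G^T)^{-1}Q=\Delta^2\overline Pb^{-1}.
\end{equation*}
Divide the indices into the blocks $\{1,2\}$, $\{3\}$ and $\{4\}$. Since $\abs{P_{ij}},\abs{Q_{ij}}\leq(b_j/\tau_i)^{1/2}$, the entries in the diagonal blocks have modulus at most $1+o(1)$, and the entries above these blocks tend to $0$. Below the diagonal blocks,
\begin{equation*}
P_{ij}=\frac{\tau_i}{b_j}\overline{Q_{ij}}+((1-G^{-1})P)_{ij}=o(\norm P+\norm Q),
\end{equation*}
and likewise for $Q$. Hence $P$ and $Q$ are bounded, and their off-diagonal blocks tend to $0$.

For $j=3,4$ it follows that $P_{jj}Q_{jj}\to1$. After multiplying the $j$-th columns of $U_1$ and $U_2$ by opposite phases, we may assume $P_{jj},Q_{jj}\to1$. Now
\begin{equation*}
\pi=P^{-1}p=Q^TG^{-1}p,\qquad\chi=Q^{-1}p'=P^T(G^T)^{-1}p'
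\end{equation*}
are bounded, and their last two entries tend to $1$. Finally, $\pi\cdot\chi=p'\cdot G^{-1}p\to2$, so $\zeta\to1$.
\end{proof}

\subsection{A better input}

For bounded parameters $\delta,\gamma\in\IC$, the vector
\begin{equation*}
F=F_\omega\Bigl(1+\frac\delta6(u+v)^3+\frac\gamma{24}(u+v)^4\Bigr)
\end{equation*}
lies in the range of $V_t$. To the precision we need, its entropy is determined by the polynomial
\begin{equation*}
H_{\delta,\gamma}=B+\frac{B^2}2+\frac\delta2(u^2v+uv^2)+\gamma\Bigl(\frac{u^3v}6+\frac{u^2v^2}4+\frac{uv^3}6\Bigr).
\end{equation*}

\begin{lemma}\label{lem:expansion}
$\norm F_q^q/\norm F_2^q=1+\norm{H_{\delta,\gamma}}_q^q+o(\tau_4^q)$.
\end{lemma}
\begin{proof}
The homogeneous part of $F$ of degree $k$ has norm at most $(Ct)^{k/2}$ and rank at most $(k+1)^4$, and the linear part vanishes. Hence $1\leq s_1(F)\leq\norm F_2=1+O(t^2)$. By \eqref{eq:triangle}, the sum of the parts of degree at least $5$ has $\norm\cdot_q^q=O(t^{5q/2})$.

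Let $g(z)=e^{\omega z^2/2}(1+\delta z^3/6+\gamma z^4/24)$. Up to terms of degree at least $5$, the function $F$ agrees with $g(u)g(v)(1+H_{\delta,\gamma})$. Let $\tilde F$ be the truncation of this product to degree at most $4$ in $\alpha$ and at most $4$ in $\beta$. Then $\norm{F-\tilde F}_q^q=O(t^{5q/2})$.

On polynomials of degree at most $4$, truncated multiplication by $g(u)$ or by $g(v)$ is an operator of the form $1+O(t)$. Thus $s_j(\tilde F)=(1+O(t))s_j(1+H_{\delta,\gamma})$ for all $j$. Every monomial of $H_{\delta,\gamma}$ contains both $\alpha$ and $\beta$. The singular values of $1+H_{\delta,\gamma}$ are therefore $1$ and those of $H_{\delta,\gamma}$, which are $O(t)$.

Finally, $\sum_{j\geq2}s_j(F)^q$ is the distance from $F$ to the operators of rank at most one in the metric $\norm\cdot_q^q$. It changes by at most $\norm{F-\tilde F}_q^q$ if $F$ is replaced by $\tilde F$. Altogether,
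\begin{equation*}
\frac{\norm F_q^q}{\norm F_2^q}=1+\norm{H_{\delta,\gamma}}_q^q+O(t^{1+q}+t^{5q/2}),
\end{equation*}
and \eqref{eq:scales} completes the proof.
\end{proof}

\begin{theorem}\label{thm:negative}
Let $0<r<1/2$. The Gaussian channels $\Phi_t$ from one mode to four modes satisfy
\begin{equation*}
\mu(\Phi_t)\leq\mu_{\mathrm G}(\Phi_t)-(2-2^q-o(1))\,\tau_4^q.
\end{equation*}
In particular, $S_r^{\min}(\Phi_t)<S_r^{\mathrm G}(\Phi_t)$ for all sufficiently small $t>0$.
\end{theorem}
\begin{proof}
Let $I$ be the set of multi-indices $n$ with $\abs n=2$, $n_4=0$ and $n_3\leq1$. For $n\in I$ we have $b_4=o(b^n)$. The singular values of $H_{0,0}=\sum_{1\leq\abs n\leq2}x^ny^n/n!$ are the numbers $b^n$. Since both $b_4$ and $b_3^2$ are $(1+o(1))\tau_4$, \Cref{lem:expansion} gives
\begin{equation}\label{eq:lower}
\mu_{\mathrm G}(\Phi_t)\geq1+\sum_{j\leq3}b_j^q+\sum_{n\in I}(b^n)^q+(2-o(1))\tau_4^q.
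\end{equation}

Now take $\delta=\sqrt2$ and $\gamma=\zeta\delta^2$. We decompose $H_{\delta,\gamma}$ into terms of rank one and a small remainder. For $j\leq3$ put
\begin{equation*}
R_j=\Bigl(x_j+\chi_j\Bigl(\frac{\delta u^2}2+\frac{\gamma u^3}6\Bigr)\Bigr)\Bigl(y_j+\pi_j\Bigl(\frac{\delta v^2}2+\frac{\gamma v^3}6\Bigr)\Bigr).
\end{equation*}
Homogeneous polynomials of different degrees are orthogonal, so $\norm{R_j}_2=b_j+O(t^2)$. By \eqref{eq:scales}, $\norm{R_j}_q^q=b_j^q+o(\tau_4^q)$. The choice of $\gamma$ makes the terms $u^2v^2$ cancel in $H_{\delta,\gamma}-\sum_jR_j$. The terms $u^3y_4$ and $x_4v^3$ and those of degree at least $5$ have norm $O(t^{5/2})=o(\tau_4)$. Thus, up to a remainder of norm $o(\tau_4)$,
\begin{equation*}
H_{\delta,\gamma}-\sum_{j\leq3}R_j=x_4y_4+\sum_{\abs n=2}\frac{x^ny^n+\delta\chi_4\pi^nx^ny_4+\delta\pi_4\chi^nx_4y^n}{n!}.
\end{equation*}
The summands with $n_4\geq1$ have norm $o(\tau_4)$ as well.

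For $n\in I$ put
\begin{equation*}
R_n=\frac{(x^n+\delta\pi_4\chi^nx_4)(y^n+\delta\chi_4\pi^ny_4)}{n!}.
\end{equation*}
Then $\norm{R_n}_2=b^n+O(b_4)$, and since $q<1$,
\begin{equation*}
\norm{R_n}_q^q=(b^n)^q+O\bigl(b_4^q(b_4/b^n)^{1-q}\bigr)=(b^n)^q+o(\tau_4^q).
\end{equation*}
By \Cref{lem:svd}, the coefficient of $x_4y_4$ in $\sum_{n\in I}R_n$ is
\begin{equation*}
\delta^2\pi_4\chi_4\,\frac{\zeta^2-\pi_3^2\chi_3^2}2=o(1).
\end{equation*}
The only remaining multi-index is $(0,0,2,0)$. Up to a remainder of norm $o(\tau_4)$, we therefore have
\begin{align*}
H_{\delta,\gamma}-\sum_{j\leq3}R_j-\sum_{n\in I}R_n&=x_4y_4+\frac{x_3^2y_3^2+\sqrt2\,x_3^2y_4+\sqrt2\,x_4y_3^2}2\\
&=\Bigl(x_4+\frac{x_3^2}{\sqrt2}\Bigr)\Bigl(y_4+\frac{y_3^2}{\sqrt2}\Bigr).
\end{align*}
This operator has rank one and norm $b_4+b_3^2=(2+o(1))\tau_4$. All remainders have bounded rank, so they contribute $o(\tau_4^q)$ to $\norm\cdot_q^q$. By \eqref{eq:triangle} and \Cref{lem:expansion},
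\begin{equation*}
\mu(\Phi_t)\leq1+\sum_{j\leq3}b_j^q+\sum_{n\in I}(b^n)^q+(2^q+o(1))\tau_4^q.
\end{equation*}
Together with \eqref{eq:lower}, this proves the theorem.
\end{proof}

Combining \Cref{thm:positive,thm:negative} with the theorem of Gao and Adesso that $S_r^{\min}(\Phi)=S_r^{\mathrm G}(\Phi)$ for all Gaussian channels and all $r\in[1,\infty]$ \cite[Corollary 2]{GA26b}, we arrive at the complete picture.

\begin{corollary}
Let $r\in(0,\infty]$. The identity $S_r^{\min}(\Phi)=S_r^{\mathrm G}(\Phi)$ holds for every Gaussian channel $\Phi$ if and only if $r\geq1/2$.
\end{corollary}

\begin{remark}
The channels $\Phi_t$ are neither gauge-covariant nor gauge-contravariant, so there is no conflict with \cite{GHM15}. The reason is that the input is coupled to both halves of the third and of the fourth squeezed pair. These couplings produce the two terms $x_3^2y_4$ and $x_4y_3^2$ on which the proof depends.
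\end{remark}

\begin{remark}
For general channels, additivity of $S_r^{\min}$ fails at every order \cite{ZZCW26}, so \Cref{thm:positive} does need the Gaussian factor. For $r<1/2$, \Cref{thm:negative} refutes Gaussian optimality, but it does not decide whether $S_r^{\min}$ is additive for pairs of Gaussian channels.
\end{remark}

\end{document}
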